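\documentclass[a4paper, 11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Convention}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Sf}{\mathfrak{S}_f}
\newcommand{\ZLT}{Z_{\mathrm{LT}}}
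\newcommand{\rb}{\overline{\rho}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Div}{\mathrm{Div}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{\textsc{Global sections of perfectoid multivariable \\ $(\varphi, \cO_K^{\times})$-modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $K$ be a finite unramified extension of $\QQ_p$.
The perfectoid multivariable $(\varphi, \cO_K^{\times})$-module of a mod $p$ Galois representation of $K$ contains a natural submodule of global sections.
Breuil, Herzig, Hu, Morra and Schraen left open whether this submodule is large, and even whether it is non-zero for an irreducible representation.
We prove that it generates the whole module, for every $K$ and every representation.
We also show that for $K \neq \QQ_p$ the completed perfection of the Iwasawa algebra of $\cO_K$ has a $K^{\times}$-stable closed ideal cutting out a discriminant locus.

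\section{Introduction}

Frobenius-stable lattices over power series rings have belonged to the theory of $(\varphi, \Gamma)$-modules since Fontaine defined representations of finite height in \cite{Fon90}.
In characteristic $0$ they were related to crystalline representations by Wach, Colmez and Berger \cite{Wac96, Col99, Ber04}.
Lattices of this kind also enter Colmez's construction of representations of $\mathrm{GL}_2(\QQ_p)$.

This article is about their analogue for the multivariable modules of Breuil, Herzig, Hu, Morra and Schraen \cite{BHHMS}, which were introduced to study the mod $p$ Langlands correspondence for $\mathrm{GL}_2(K)$.
We begin with the situation in one variable.

\subsection{The one-variable case}

Let $\rb$ be a representation of $\mathrm{Gal}(\overline{\QQ}_p/\QQ_p)$ over a finite field $\FF$ of characteristic $p$, and let $\widetilde{D}$ be its $(\varphi, \Gamma)$-module over $\FF(\!(T^{1/p^{\infty}})\!)$.
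The elements $x$ with $\varphi^n(x) \to 0$ form a module $\widetilde{D}^{++}$ over $\FF[\![T^{1/p^{\infty}}]\!]$, stable under $\varphi$ and $\Gamma$.
It generates $\widetilde{D}$, because any element of $\widetilde{D}$ lies in $\widetilde{D}^{++}$ after multiplication by a power of $T$.
Such submodules connect $\widetilde{D}$ with representations of the mirabolic subgroup (see \cite[\S IV.2]{Col10}).

\subsection{The multivariable case}

\subsubsection{\texorpdfstring{$(\varphi, \cO_K^{\times})$}{(phi, O)}-modules}

Let $K/\QQ_p$ be unramified of degree $f$, with residue field $\FF_q \subset \FF$.
Write $\FF[\![\cO_K]\!] = \FF[\![Y_0, \ldots, Y_{f-1}]\!]$ in the variables of \cite{BHHMS}, and let $R$ be the completed perfection of this ring.
Set
\begin{equation*}
	A = \FF(\!(Y_0)\!)\big\langle (Y_i/Y_0)^{\pm 1} \big\rangle, \qquad Z = \Spa R \setminus V(Y_0, \ldots, Y_{f-1}), \qquad \ZLT = \big(\Spa \FF(\!(T^{1/p^{\infty}})\!)\big)^f,
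\end{equation*}
where $T$ is a Lubin-Tate variable.
The completed perfection $A_{\infty}$ of $A$ is the ring of functions on an affinoid open subset of $Z$.
Let $\Delta \subset (K^{\times})^f$ be the kernel of the product map.
The group $G = \Delta \rtimes \Sf$ acts on $\ZLT$, and there is a $G$-invariant map $m : \ZLT \to Z$, due to Fargues \cite{Far20}, which is a $G$-torsor over $\Spa A_{\infty}$.

A continuous finite-dimensional representation $\rb$ of $\mathrm{Gal}(\overline{K}/K)$ over $\FF$ has a Lubin-Tate $(\varphi_q, \cO_K^{\times})$-module, which gives a $K^{\times}$-equivariant vector bundle $\cV_{\rb}$ on $\Spa \FF(\!(T^{1/p^{\infty}})\!)$.
The module attached to $\rb$ in \cite{BHHMS} is
\begin{equation*}
	D_{A_{\infty}}^{\otimes}(\rb) = \Gamma\big(m^{-1}(\Spa A_{\infty}), \cV_{\rb}^{\boxtimes f}\big)^G.
\end{equation*}
It is free of rank $(\dim \rb)^f$ over $A_{\infty}$ and descends uniquely to an \'etale $(\varphi, \cO_K^{\times})$-module $D_A^{\otimes}(\rb)$ over $A$.

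\subsubsection{Global sections}

To imitate the one-variable theory, one needs a canonical $R$-submodule of $D_{A_{\infty}}^{\otimes}(\rb)$.
The introduction of \cite{BHHMS} singles out the candidate
\begin{equation*}
	\bM(\rb) := \Gamma\big(\ZLT, \cV_{\rb}^{\boxtimes f}\big)^G \subset D_{A_{\infty}}^{\otimes}(\rb).
\end{equation*}
Its authors report that their computations for $f = 2$ gave no evidence that $\bM(\rb)$ is large enough, or even non-zero for irreducible $\rb$.
Taking ``large'' to mean ``generating'', we have the following problem.

\begin{ques}\label{ques:main}
	Is $\bM(\rb)$ non-zero when $\rb$ is irreducible?
	Does it generate $D_{A_{\infty}}^{\otimes}(\rb)$ over $A_{\infty}$?
\end{ques}

A related non-vanishing question is left open in the recent paper \cite{BHH+26}, already for $f = 2$.
The one-variable argument breaks down for $f \geq 2$, because $Z$ is not affinoid and $m$ is ramified.
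The ramification locus is the \textit{big diagonal} of $\ZLT$, where two coordinates lie in the same $K^{\times}$-orbit.
We call its image in $Z$ the \textit{discriminant}.

\subsubsection{Main result}

Let $\bN(\rb) \subset \bM(\rb)$ consist of the sections which are topologically nilpotent and vanish on the big diagonal.
It is an $R$-submodule stable under $K^{\times}$.
Our main result answers both parts of Question \ref{ques:main}, with no condition on $p$, $f$ or $\rb$.

\begin{thm}[see Theorem \ref{thm:main} and Corollary \ref{cor:main}]\label{thm:intro}
	The sections in $\bN(\rb)$ generate $\cV_{\rb}^{\boxtimes f}$ at every point of $\ZLT$ outside the big diagonal.
	In particular,
	\begin{equation*}
		A_{\infty} \cdot \bN(\rb) = A_{\infty} \cdot \bM(\rb) = D_{A_{\infty}}^{\otimes}(\rb).
	\end{equation*}
\end{thm}

We write $\bN(\rb)$ as the module of global sections of a sheaf on $Z$ and show that this sheaf has no higher cohomology.
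There are two steps.
First, on explicit affinoid charts of $Z$, the fibres of $m$ are governed by the factorizations of a primitive Witt vector of degree $f$.
Such a vector splits into linear factors on a faithfully flat cover, where the discriminant becomes Zariski closed by a theorem of Bhatt and Scholze.
Flat descent then gives acyclicity on the charts (Proposition \ref{prop:local}).
Second, the charts are large enough that powers of the coordinates of $Z$ act as approximate cut-off functions.
With their help, any cocycle on $Z$ can be changed by a coboundary into a uniformly smaller one, and the process converges (Proposition \ref{prop:vanishing}).
The same cut-off functions turn local sections into global ones.

\subsection{Invariant ideals}

By a theorem of Hu, Morra and Schraen \cite{HMS14}, every non-zero $\cO_K^{\times}$-stable ideal of $\FF[\![\cO_K]\!]$ is open, and so has no zeros on $Z$.
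The ring $R$ behaves differently.
The contrast also shows that our sections cannot be found by computing over $A$.

\begin{thm}[see Theorem \ref{thm:ideal}]
	Assume that $f \geq 2$.
	\begin{enumerate}
		\item There is a $K^{\times}$-stable closed ideal of $R$ whose zero locus in $Z$ is exactly the discriminant.
		\item For every $\rb$ we have $\bN(\rb) \cap D_A^{\otimes}(\rb) = 0$.
	\end{enumerate}
\end{thm}

\begin{rem}
	The module $\bM(\rb)$ was considered in \cite{BHHMS} in the hope of recovering a representation of $\mathrm{GL}_2(K)$ from it.
	We prove nothing about that further step.
\end{rem}

\begin{rem}
	Several ideas used below come from elsewhere.
	Adjoining roots on a flat perfectoid cover goes back to Andr\'e \cite{And18} and is used systematically in \cite{BS22}.
	Primitive Witt vectors of higher degree and their products appear in \cite{FF18} and \cite{Dri24}; we include a proof of the flatness that we need.
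	Lemma \ref{lem:extension} is an easy relative of Scholze's Hebbarkeitssatz \cite{Sch15}, and Bhatt \cite{Bha20} proves vanishing theorems for algebraically constructible sheaves tensored with $\cO^+/p$.
	The argument of \S \ref{sec:global} combines Serre's descending induction with the peak sections of complex geometry.
\end{rem}

\subsection{Setup and notations}

We keep the notations above, with $q = p^f$.
Perfectoid spaces are taken over $\FF$, except for untilts.
Sheaves and cohomology are for the v-topology of \cite{Sch17}.
A \textit{local system} is an \'etale local system of finite-dimensional $\FF$-vector spaces.
For an affinoid perfectoid space $S$ we write $\cY_S/\varphi_q^{\ZZ}$ for the relative Fargues-Fontaine curve of $K$.

\begin{conv}
	Exponents of functions and of absolute values lie in $\ZZ[1/p]$.
	Over an affinoid perfectoid space with pseudo-uniformizer $\varpi$, the word ``almost'' refers to the ideal $(\varpi^{1/p^{\infty}})$.
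\end{conv}

We use two results about an affinoid perfectoid space $S$.
\begin{enumerate}[label=\upshape(P\arabic*)]
	\item\label{P1} If $\VV$ is a local system on $S$, then $H^n(S, \VV \otimes_{\FF} \cO^+)$ is almost zero for $n > 0$.
	For $n = 0$ it is almost finite projective over $\cO^+(S)$, and it commutes with affinoid perfectoid base change up to almost isomorphism.
	This follows from the almost acyclicity of $\cO^+$ \cite[\S 8]{Sch17} and almost purity \cite{Sch12}, by Galois descent from a cover trivializing $\VV$.
	\item\label{P2} A Zariski closed subset of $S$ underlies an affinoid perfectoid space $S_0$, and $\cO^+(S) \to \cO^+(S_0)$ is almost surjective.
	A subset which is Zariski closed in an untilt of $S$ is Zariski closed in $S$ (see \cite[Theorem 7.4, Remark 7.5]{BS22}).
\end{enumerate}

\section{Divisors and local systems}

In this section we recall the description of $m$ in terms of divisors and define the sheaves whose cohomology we will compute.

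\subsection{The sum of divisors}

We use the following facts (see \cite{Far20}, \cite[Chapter II]{FS21} and \cite[\S\S 2.3--2.4]{BHHMS}).
The spaces $\Spa \FF(\!(T^{1/p^{\infty}})\!)$ and $Z$ parametrize the fibrewise non-zero sections of $\cO(1)$ and $\cO(f)$ on the Fargues-Fontaine curve, and $m$ is the product of sections.
There are coordinates $R = \FF[\![y_0^{1/p^{\infty}}, \ldots, y_{f-1}^{1/p^{\infty}}]\!]$ in which the universal section of $\cO(f)$ is
\begin{equation}\label{eq:section}
	s = \sum_{j \in \ZZ} \big[y_j^{p^{-j}}\big] p^j, \qquad \text{where } y_{j+f} = y_j.
\end{equation}
Let $\Div^d$ be the sheaf of relative effective Cartier divisors of degree $d$ on the curve.
The fibrewise non-zero sections of $\cO(d)$ form a $K^{\times}$-torsor over $\Div^d$.
The sheaf $\Div^1$ is separated, and the sum map identifies $\Div^f$ with the quotient sheaf $(\Div^1)^f/\Sf$.

It follows that $m$ is a v-cover and that the locus of multiplicity-free divisors is open in $\Div^f$.
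Over this locus the sum map is an $\Sf$-torsor.
Its preimage $Z^{\circ} \subset Z$ is the complement of the discriminant, and $m$ is a $G$-torsor over $Z^{\circ}$.
Geometric points of the big diagonal have non-trivial stabilizer in $G$, so $\Spa A_{\infty} \subset Z^{\circ}$.
For a perfectoid space $S$ over $Z$, we write $S^{\circ}$ for the preimage of $Z^{\circ}$.

A representation $\rb$ defines a local system $\VV_{\rb}$ on $\Div^1$.
By the construction of Lubin-Tate modules, $\cV_{\rb}$ is the pullback of $\VV_{\rb} \otimes_{\FF} \cO$.
From now on we fix any $\Sf$-equivariant local system $\VV$ on $(\Div^1)^f$, the main example being $\VV_{\rb}^{\boxtimes f}$.
It gives a $G$-equivariant vector bundle $\cV = \VV \otimes_{\FF} \cO$ on $\ZLT$ and, by descent, a local system $\LL$ on $Z^{\circ}$.

\subsection{Sections tending to zero along the discriminant}

Set $\|y\| = \max_j |y_j|$.
For a section $h$ of $\LL \otimes_{\FF} \cO$, let $|h|$ be the maximum of the absolute values of its coordinates in a local basis of $\LL$.
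This does not depend on the basis.

\begin{defi}
	For a perfectoid space $S$ over $Z$, let $\cM(S)$ be the set of $h \in (\LL \otimes_{\FF} \cO)(S^{\circ})$ such that
	\begin{equation*}
		(S \setminus S^{\circ}) \cup \{|h| \leq \|y\|^n\}
	\end{equation*}
	is open in $S$ for every $n \geq 0$.
	Let $\cM^+(S) \subset \cM(S)$ be defined by $|h| \leq 1$.
	For $t \geq 0$, let $\cM_t(S) \subset \cM(S)$ consist of those $h$ which satisfy, locally on $S$, a bound $|h| \leq \|y\|^{t + \varepsilon}$ with $\varepsilon > 0$.
\end{defi}

These are v-sheaves of $\cO^+$-modules on $Z$, since v-covers induce quotient maps of topological spaces.
If $S$ is quasicompact and $h_n \in \cM_{t_n}(S)$ with $t \leq t_n \to \infty$, then $\sum_n h_n$ converges to an element of $\cM_t(S)$.

\begin{lem}\label{lem:extension}
	Suppose that the map $S \to \Div^f$ lifts to $x : S \to (\Div^1)^f$.
	Then restriction to $S^{\circ}$ identifies the sections of $x^*\VV \otimes_{\FF} \cO$ vanishing on $S \setminus S^{\circ}$ with $\cM(S)$.
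\end{lem}
\begin{proof}
	We have $x^*\VV = \LL$ on $S^{\circ}$.
	We may assume that $S$ is affinoid and $x^*\VV$ is trivial, and treat one coordinate at a time.
	A function vanishing on $S \setminus S^{\circ}$ satisfies the openness condition.
	It is determined by its restriction to $S^{\circ}$, as a function on a perfectoid space vanishing at all points is zero.

	Conversely, let $h \in \cM(S)$.
	It is bounded near $S \setminus S^{\circ}$, hence bounded by quasicompactness, and we may assume $|h| \leq 1$.
	For each $n$, the section $h \bmod \varpi^n$ is zero near $S \setminus S^{\circ}$, so it extends by zero to a section of $\cO^+/\varpi^n$ on $S$.
	These extensions are compatible, and $\cO^+ = \lim_n \cO^+/\varpi^n$.
\end{proof}

Set $\bN(\VV) := \cM_0(Z)$.
By Lemma \ref{lem:extension} for $S = \ZLT$ and descent along $m$, this is the module of $G$-invariant sections of $\VV \otimes_{\FF} \cO^{\circ\circ}$ on $\ZLT$ vanishing on the big diagonal.
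Thus $\bN(\VV_{\rb}^{\boxtimes f}) = \bN(\rb)$.

\subsection{Two coverings of \texorpdfstring{$Z$}{Z}}

Put $\eta = p^{-3}$.
For $0 \leq i < f$, define open subsets of $Z$ by
\begin{equation*}
	U_i = \{|y_i| = \|y\|\}, \qquad \Omega_i = \{|y_i| \geq \|y\|^{1+\eta}\}, \qquad \Omega_i' = \{|y_i| \leq \|y\|^{1+\eta}\}.
\end{equation*}
The sets $U_i \subset \Omega_i$ are rational subsets of $\Spa R$ and are affinoid perfectoid.
The $U_i$ cover $Z$, and $Z = \Omega_i \cup \Omega_i'$ for each $i$.
For $t, c \geq 0$ we have
\begin{equation}\label{eq:cutoff}
	y_i^c \cM_t = \cM_{t+c} \ \text{ on } U_i, \qquad y_i^c \cM_t \subset \cM_{t+c} \ \text{ on } Z, \qquad y_i^c \cM_t \subset \cM_{t+c+\eta c} \ \text{ on } \Omega_i'.
\end{equation}

\section{Local acyclicity}

The objective of this section is the following statement, which we prove in \S \ref{subsec:proof_local}.

\begin{prop}\label{prop:local}
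	Let $S$ be an affinoid perfectoid space over $\Omega_i$ for some $i$. Then
	\begin{enumerate}
		\item $H^n(S, \cM_0) = 0$ for $n > 0$.
		\item $\cM_0(S)$ spans the fibre of $\LL \otimes_{\FF} \cO$ at every point of $S^{\circ}$.
	\end{enumerate}
\end{prop}

\subsection{An equation for the universal divisor}

Let $\Spa(B, B^+)$ be affinoid perfectoid.
We say that $(a_0, a_1, \ldots) \in W(B^+)$ is \textit{primitive of degree $d$} if $a_0, \ldots, a_{d-1}$ are topologically nilpotent and $a_d \in (B^+)^{\times}$.
The next lemma is a form of Weierstrass preparation.

\begin{lem}\label{lem:weierstrass}
	There exists $\xi \in W(\cO^+(\Omega_i))$, primitive of degree $f$, with the following property.
	Suppose that $\xi = \xi_1 \cdots \xi_f$ over an affinoid perfectoid space $S' \to \Omega_i$, with each $\xi_k$ primitive of degree $1$.
	Then the $\xi_k$ define points $x_k \in \Div^1(S')$ such that $\dv(s) = x_1 + \cdots + x_f$.
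	At a geometric point of $S'$, one has $x_k = x_l$ if and only if $\xi_l \equiv 0 \bmod \xi_k$.
\end{lem}
\begin{proof}
	Write $\Omega_i = \Spa(B, B^+)$ and $p^{-i}s = \sum_j [z_j] p^j$, using \eqref{eq:section}.
	Then $z_0$ is a pseudo-uniformizer and $z_{j+f} = z_j^{1/q}$.
	For $b \in B$ let $v(b) = \sup\{t : b \in z_0^t B^+\}$.
	As $\eta \leq 1/8$, the definition of $\Omega_i$ gives $v(z_j) \geq \frac{8}{9} p^{-j}$.

	We call $[b]p^j$ a \textit{monomial of degree $j$}, and set $v_r([b]p^j) = v(b) + jr$.
	Take $r = 1 - \frac{1}{2p}$ and $r' = r/q$.
	The convex function $j \mapsto \frac{8}{9}p^{-j} + jr$ is less than $1$ at $j = 0$ and greater than $1$ at $j = \pm 1$.
	So the term of degree $0$ of $p^{-i}s$ strictly dominates all the others for $v_r$.
	By periodicity, the term of degree $f$ does so for $v_{r'}$.
	Put $s' = [z_f]^{-1}p^{-i}s = \sum_j [c_j]p^j$, so that $c_f = 1$ and $c_0$ is a power of $z_0$.
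	There is then $0 < \delta \leq r - r'$ such that
	\begin{equation}\label{eq:gap}
		v_r([c_j]p^j) \geq v(c_0) + \delta \quad (j \neq 0), \qquad v_{r'}([c_j]p^j) \geq fr' + \delta \quad (j \neq f).
	\end{equation}
	We work on the closed annulus in $\cY_{\Omega_i}$ whose ring of functions is the completion for the Gauss valuations $v_r$ and $v_{r'}$.
	It is a fundamental domain for $\varphi_q$, and $s'$ has no zeros on its boundary.

	For a monomial $\mu$ put $w(\mu) = \min\big(v_r(\mu) - v(c_0), v_{r'}(\mu) - fr'\big)$.
	A sum of monomials converges on the annulus if $w$ tends to infinity along it.
	If $\deg \mu > f$, put $\nu = \mu p^{-f}$.
	Then $v_{r'}(\nu) \geq w(\mu)$ and $v_r(\nu) \geq w(\mu) + \delta$.
	If $\deg \mu < 0$, put $\nu = \mu[c_0]^{-1}$.
	Then $v_r(\nu) \geq w(\mu)$ and $v_{r'}(\nu) \geq w(\mu) + \delta$.
	In both cases, \eqref{eq:gap} shows that $\mu - \nu s'$ is a convergent sum of monomials with $w \geq w(\mu) + \delta$.

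	The monomials of $s'$ with degree outside $[0, f]$ have $w \geq \delta$.
	Apply the above replacement to all of them, then to all the resulting monomials with degree outside $[0, f]$, and so on.
	In the limit we get
	\begin{equation*}
		s' = \sum_{j=0}^f [c_j]p^j + \beta + \alpha s'.
	\end{equation*}
	Here $v_r(\alpha), v_{r'}(\alpha) \geq \delta$, and $\beta$ is a sum of monomials with degree in $[0, f]$, along which $w \geq \delta$ and $w \to \infty$.
	Any such monomial $[b]p^j$ has $v(b) \geq w([b]p^j)$.
	Hence $\beta \in [z_0^{\varepsilon}]W(B^+)$ for some $\varepsilon > 0$.
	Also $v(c_j) > 0$ for $j < f$, by \eqref{eq:gap}.
	Therefore $\xi := (1 - \alpha)s'$ lies in $W(B^+)$ and is primitive of degree $f$.
	It differs from $s$ by a unit on the annulus.

	At a geometric point of $S'$, the section $s$ has $f$ zeros in the annulus, counted with multiplicity, and each $\xi_k$ has at most one zero.
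	So each $\xi_k$ has a zero in the interior of the annulus.
	As this interior embeds in the curve, the remaining claims follow.
\end{proof}

\subsection{Splitting a primitive element}

\begin{lem}\label{lem:split}
	Let $S = \Spa(B, B^+)$ be affinoid perfectoid and let $\xi \in W(B^+)$ be primitive of degree $f$.
	There is a perfect, $\varpi$-adically complete, $\varpi$-torsion free $B^+$-algebra $C$ such that
	\begin{enumerate}
		\item $B^+/\varpi^N \to C/\varpi^N$ is faithfully flat for every $N \geq 1$;
		\item $\xi$ is a product of $f$ primitive elements of degree $1$ in $W(C)$.
	\end{enumerate}
	The affinoid perfectoid space $S'$ defined by $C[1/\varpi]$ and the integral closure of $C$ is a v-cover of $S$.
\end{lem}
\begin{proof}
	Consider $f$ universal Witt vectors $b_k = (b_{k,0}, b_{k,1}, \ldots)$ and their product $(a_0, a_1, \ldots)$.
	This defines a ring homomorphism
	\begin{equation*}
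		P = \FF[a_0, a_1, \ldots][a_f^{-1}] \longrightarrow Q = \FF[b_{k,n}]_{k,n}[b_{1,1}^{-1}, \ldots, b_{f,1}^{-1}, a_f^{-1}].
	\end{equation*}
	Let $I = (a_0, \ldots, a_{f-1}) \subset P$.
	We claim that $P/I^n \to Q/I^nQ$ is faithfully flat for all $n \geq 1$.

	Over a perfect field, a Witt vector with $b_{k,1} \neq 0$ has $p$-adic valuation $0$ or $1$.
	So the radical of $IQ$ is $(b_{1,0}, \ldots, b_{f,0})$, which has height $f$.
	The ring $Q$ is a polynomial ring over a smooth $\FF$-algebra containing $a_0, \ldots, a_{f-1}$.
	Hence these elements form a Koszul-regular sequence in $Q$, and $\mathrm{Tor}_1^P(P/I, Q) = 0$.
	By the flatness criterion for nilpotent ideals, it suffices to treat $n = 1$.

	The group scheme $W^{\times}$ acts on $\Spec Q/IQ$ by multiplication on $b_1$; the coordinate $b_{1,1}$ stays invertible because $b_{1,0}$ is nilpotent.
	It acts compatibly on $\Spec P/I = V^f(W^{\times})$, by $u \cdot V^f(x) = V^f(F^f(u)x)$.
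	The orbit map of $p^f = V^f(1)$ is given by $a_{f+n} = u_n^q$, so it is faithfully flat.
	The pullback of $\Spec Q/IQ$ along this map is the product of $W^{\times}$ with the fibre over $p^f$.
	That fibre is an $\FF$-scheme containing the point $(p, \ldots, p)$.
	So the pullback is faithfully flat over $W^{\times}$, and the claim follows by descent.

	Passing to the colimit along Frobenius, the claim also holds for the perfections $P_{\mathrm{perf}} \to Q_{\mathrm{perf}}$.
	The vector $\xi$ defines a map $P_{\mathrm{perf}} \to B^+$, which sends some power of $I$ into $\varpi^N B^+$.
	Let $C$ be the $\varpi$-adic completion of $B^+ \otimes_{P_{\mathrm{perf}}} Q_{\mathrm{perf}}$.
	It is perfect and satisfies (i), so it is $\varpi$-torsion free.
	The images of the $b_k$ give (ii).

	Finally, let $B^+ \to L^+$ be the map to the valuation ring of a point of $S$.
	The ring $C \widehat{\otimes}_{B^+} L^+$ is torsion free over $L^+$ and has non-empty closed fibre.
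	It is thus faithfully flat, and maps to a valuation ring dominating $L^+$.
	So the point lifts to $S'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}\label{subsec:proof_local}

Take $\xi$ from Lemma \ref{lem:weierstrass} and the cover $S' \to S$ from Lemma \ref{lem:split}.
We obtain a lift $x : S' \to (\Div^1)^f$ of $\dv(s)$.
The locus $x_k = x_l$ is the zero set of the image of $\xi_l$ in the untilt of $S'$ defined by $\xi_k$.
By \ref{P2} it is Zariski closed in $S'$, and hence so is the finite union $D' = S' \setminus S'^{\circ}$.

Let $S''$ be any affinoid perfectoid space over $S'$, let $D''$ be the preimage of $D'$, and put $\mathcal{E} = x^*\VV \otimes_{\FF} \cO^+$.
By Lemma \ref{lem:extension}, \ref{P1} and \ref{P2}, the sequence
\begin{equation}\label{eq:ideal_sequence}
	0 \longrightarrow \cM^+(S'') \longrightarrow \mathcal{E}(S'') \longrightarrow \mathcal{E}(D'') \longrightarrow 0
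\end{equation}
is almost exact, and $\mathcal{E}$ is almost acyclic on both $S''$ and $D''$.
As this holds for all $S''$, the sheaf $\cM^+$ is almost acyclic on each $S''$.
The terms of \eqref{eq:ideal_sequence} are $\varpi$-torsion free, so the sequence stays almost exact modulo $\varpi^N$.
Its last two terms almost commute with base change modulo $\varpi^N$.
Consequently, if $\cO^+(S'')/\varpi^N$ is almost flat over $C/\varpi^N$, then the map
\begin{equation}\label{eq:cartesian}
	\cM^+(S') \otimes_C \cO^+(S'')/\varpi^N \longrightarrow \cM^+(S'')/\varpi^N
\end{equation}
is an almost isomorphism.

Let $S'_{\bullet}$ be the \v{C}ech nerve of $S' \to S$.
By the above, the complex $\mathcal{C} = \cM^+(S'_{\bullet})$ almost computes $R\Gamma(S, \cM^+)$.
The ring $\cO^+(S'_n)/\varpi^N$ is almost the $(n+1)$-fold tensor power of $C/\varpi^N$ over $\cO^+(S)/\varpi^N$.
So \eqref{eq:cartesian} applies to every projection $S'_n \to S'$.
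Different projections give different lifts of $\dv(s)$, but the sheaf $\cM^+$ and the map \eqref{eq:cartesian} do not depend on a lift.
Thus $\mathcal{C}/\varpi^N$ comes from a descent datum of almost modules.
By faithfully flat descent, it is almost acyclic in positive degrees, and
\begin{equation}\label{eq:descent}
	H^0(\mathcal{C}/\varpi^N) \otimes_{\cO^+(S)} C \longrightarrow \cM^+(S')/\varpi^N
\end{equation}
is an almost isomorphism.

The terms of $\mathcal{C}$ are $\varpi$-adically complete and $\varpi$-torsion free.
For a cocycle $h$ of positive degree and $0 < \varepsilon < 1$, we can write $\varpi^{\varepsilon}h = db + \varpi^{1-\varepsilon}(\varpi^{\varepsilon}h')$ with $h'$ a cocycle.
Iterating shows that $\varpi^{\varepsilon}h$ is a coboundary.
Hence $H^n(S, \cM^+)$ is almost zero for $n > 0$.
Since $\cM_0 = \bigcup_{\varepsilon > 0} \varpi^{\varepsilon}\cM^+$ and cohomology on $S$ commutes with filtered colimits, we get (i).

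It also follows that $\cM^+(S) \to H^0(\mathcal{C}/\varpi^N)$ is almost surjective.
By \eqref{eq:descent}, the $C[1/\varpi]$-span of $\cM_0(S)$ is dense in $\cM^+(S')[1/\varpi]$.
The latter module spans the fibre at each point of $S'^{\circ}$, because $D'$ is Zariski closed.
A dense subspace of a finite-dimensional vector space over a complete field is the whole space.
As $S' \to S$ is surjective, this proves (ii). \qed

\section{Global sections}\label{sec:global}

In this section we pass from the charts $\Omega_i$ to the whole of $Z$.

\subsection{Statement of the main result}

\begin{thm}\label{thm:main}
	Let $\VV$ be an $\Sf$-equivariant local system on $(\Div^1)^f$. Then
	\begin{enumerate}
		\item $\bN(\VV)$ spans the fibre of $\LL \otimes_{\FF} \cO$ at every point of $Z^{\circ}$.
		Equivalently, it generates $\cV$ outside the big diagonal.
		\item The functor $\VV \mapsto \bN(\VV)$ is exact.
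	\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
	For every $\rb$, the module $\bN(\rb)$ generates $D_{A_{\infty}}^{\otimes}(\rb)$ over $A_{\infty}$.
\end{cor}
\begin{proof}
	We have $D_{A_{\infty}}^{\otimes}(\rb) = (\LL \otimes_{\FF} \cO)(\Spa A_{\infty})$ for $\VV = \VV_{\rb}^{\boxtimes f}$.
	Its quotient by $A_{\infty} \cdot \bN(\rb)$ is finitely generated and has zero fibre at every point of $\Spa A_{\infty} \subset Z^{\circ}$.
	Each maximal ideal of $A_{\infty}$ is the support of such a point, so the quotient is zero.
\end{proof}

\begin{rem}
	Let $\VV'$ be any local system on $(\Div^1)^f$.
	Applying the theorem to $\bigoplus_{\sigma \in \Sf} \sigma^*\VV'$, we see that $\VV' \otimes_{\FF} \cO$ is generated outside the big diagonal by its $\Delta$-invariant sections on $\ZLT$.
	This applies to each factor of $\cV_{\rb}^{\boxtimes f}$ separately.
\end{rem}

\subsection{A vanishing theorem}

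By \eqref{eq:cutoff} and Proposition \ref{prop:local}, the sheaf $\cM_t$ is acyclic on every affinoid open subset of any $U_k$.
So the \v{C}ech complexes of the coverings $(U_k)_k$ and $(U_k \cap \Omega_i)_k$ compute its cohomology on $Z$ and on $\Omega_i$.

\begin{lem}\label{lem:weighted}
	We have $H^n(\Omega_i, \cM_t) = 0$ for $n > 0$ and $t \geq 0$.
\end{lem}
\begin{proof}
	In the perfectoid affine line over $\Omega_i$ with coordinate $u$, let $\widetilde{\Omega}$ be the locus where $|uy_j| \leq 1$ for all $j$.
	It is a rational subset of the closed unit disc with coordinate $uy_i$, so it is affinoid perfectoid.
	For an affinoid open subset $U \subset U_k \cap \Omega_i$, the preimage $\widetilde{U} \subset \widetilde{\Omega}$ is the closed unit disc over $U$ with coordinate $uy_k$.
	Multiplication by $u^t$ maps $\cM_t(U)$ to $\cM_0(\widetilde{U})$, and taking the coefficient of $u^t$ is a left inverse.
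	Indeed, this can be checked v-locally on $U$.
	There Lemma \ref{lem:extension} identifies sections on $\widetilde{U}$ with tuples of series in $\cO(U)\langle (uy_k)^{1/p^{\infty}} \rangle$ whose coefficients vanish on $U \setminus U^{\circ}$.

	Both maps are compatible with restriction.
	So the \v{C}ech complex of $\cM_t$ on $\Omega_i$ is a direct summand of the \v{C}ech complex of $\cM_0$ on $\widetilde{\Omega}$.
	The latter is exact in positive degrees, by Proposition \ref{prop:local} for $\widetilde{\Omega}$ and for the spaces $\widetilde{U}$.
\end{proof}

\begin{prop}\label{prop:vanishing}
	We have $H^n(Z, \cM_t) = 0$ for $n > 0$ and $t \geq 0$.
\end{prop}
\begin{proof}
	Write $H^n(t) = H^n(Z, \cM_t)$.
	As $\cM_0 = \bigcup_{t > 0} \cM_t$, it is enough to treat $t > 0$.

	We first show that for $n > 0$ and $0 < c \leq t$,
	\begin{equation}\label{eq:contraction}
		\mathrm{Im}\big(y_i^c : H^n(t-c) \to H^n(t)\big) \subset \mathrm{Im}\big(H^n(t + \eta c) \to H^n(t)\big).
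	\end{equation}
	Let $\mathcal{I}$ be the image of the map of sheaves $y_i^c : \cM_{t-c} \to \cM_t/\cM_{t+\eta c}$.
	By \eqref{eq:cutoff} it is zero on $\Omega_i'$, so the Mayer-Vietoris sequence gives $H^n(Z, \mathcal{I}) = H^n(\Omega_i, \mathcal{I})$.
	The map $H^n(t-c) \to H^n(Z, \mathcal{I})$ therefore factors through $H^n(\Omega_i, \cM_{t-c})$, which is zero by Lemma \ref{lem:weighted}.
	So $y_i^c H^n(t-c)$ dies in $H^n(Z, \cM_t/\cM_{t+\eta c})$, and \eqref{eq:contraction} follows.

	We now use descending induction on $n$.
	The claim holds for $n \geq f$, since the covering $(U_k)_k$ has $f$ members.
	Let $n > 0$ and assume the claim in all degrees greater than $n$, for all positive weights.
	Fix $t > 0$ and choose $c > 0$ with $fc < t$.
	For $t' \geq t$, consider the Koszul complex of $y_0^c, \ldots, y_{f-1}^c$,
	\begin{equation*}
		0 \longrightarrow \cM_{t'-fc} \longrightarrow \cdots \longrightarrow \cM_{t'-2c}^{\oplus \binom{f}{2}} \longrightarrow \cM_{t'-c}^{\oplus f} \longrightarrow \cM_{t'} \longrightarrow 0.
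	\end{equation*}
	It is exact: on $U_k$ it is isomorphic to the Koszul complex of the functions $(y_j/y_k)^c \in \cO^+$ acting on $\cM_0$, and one of these functions is $1$.
	By the induction hypothesis, the map $H^n(t'-c)^{\oplus f} \to H^n(t')$ is surjective.
	With \eqref{eq:contraction}, this shows that $H^n(t' + \eta c) \to H^n(t')$ is surjective for all $t' \geq t$.

	Let $h_0$ be a \v{C}ech $n$-cocycle with values in $\cM_t$.
	We obtain inductively cochains $b_l$ and cocycles $h_l$, both with values in $\cM_{t + l\eta c}$, such that $h_l = db_l + h_{l+1}$.
	The series $b = \sum_l b_l$ converges to a cochain with values in $\cM_t$, and $db = h_0$.
	Hence $H^n(t) = 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $z \in Z^{\circ}$; we may assume that $z$ has rank $1$.
Choose $i$ with $z \in U_i$, and let $e \in \cM_0(\Omega_i)$ and $c > 0$.
By \eqref{eq:cutoff}, the section $y_i^c e$ on $\Omega_i$ and the zero section on $\Omega_i'$ glue to a global section of $\cM_c/\cM_{c+\eta c}$.
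By Proposition \ref{prop:vanishing}, it lifts to some $h_c \in \cM_c(Z) \subset \bN(\VV)$.
Since $|y_i| = \|y\|$ at $z$, we have
\begin{equation*}
	\big|y_i^{-c}h_c - e\big|(z) \leq |y_i(z)|^{\eta c},
\end{equation*}
and the right side tends to $0$ as $c \to \infty$.
The span of $\bN(\VV)$ in the fibre at $z$ is closed, so it contains $e(z)$.
The vectors $e(z)$ span the fibre by Proposition \ref{prop:local} (ii).
This proves (i).

An exact sequence of equivariant local systems splits \'etale locally on $\ZLT$, as a sequence of local systems.
By Lemma \ref{lem:extension}, the associated sequence of sheaves $\cM_0$ is exact on the v-cover $\ZLT$, hence on $Z$.
Now (ii) follows from $H^1(Z, \cM_0) = 0$. \qed

\section{Invariant ideals}

In this section we specialize to the constant local system and compare with the imperfect ring $A$.
Expanding functions on the $U_k$ in monomials shows that $\cO^+(Z) = R$.
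By the proof of Lemma \ref{lem:extension}, the module $J := \bN(\FF)$ is the ideal of topologically nilpotent elements of $R$ vanishing on the discriminant.
It is closed and stable under $K^{\times}$.

\begin{thm}\label{thm:ideal}
	Assume that $f \geq 2$.
	\begin{enumerate}
		\item The zero locus of $J$ in $Z$ is the discriminant. In particular $J \neq 0$, whereas $J \cap \FF[\![\cO_K]\!] = 0$.
		\item For every $\rb$ we have $\bN(\rb) \cap D_A^{\otimes}(\rb) = 0$ inside $D_{A_{\infty}}^{\otimes}(\rb)$.
	\end{enumerate}
\end{thm}
\begin{proof}
	The description of the zero locus is Theorem \ref{thm:main} (i).
	The discriminant is non-empty, since it contains the $f$-th powers of non-zero sections of $\cO(1)$.
	So the $\cO_K^{\times}$-stable ideal $J \cap \FF[\![\cO_K]\!]$ is not open, and it is zero by \cite{HMS14}.

	For (ii), take $\VV = \VV_{\rb}^{\boxtimes f}$.
	The rings $A$ and $A_{\infty}$ have the same finite \'etale covers, so the restriction of $\LL$ to $\Spa A_{\infty}$ comes from $\Spec A$.
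	The sections of $\LL \otimes_{\FF} \cO$ over $\Spec A$ form an \'etale $(\varphi, \cO_K^{\times})$-module descending $D_{A_{\infty}}^{\otimes}(\rb)$.
	By uniqueness of the descent, this module is $D_A^{\otimes}(\rb)$.

	Let $h \in \bN(\rb) \cap D_A^{\otimes}(\rb)$.
	Form the polynomial $\prod_{\lambda}(X - \lambda(h))$, where $\lambda$ runs \'etale locally over the finitely many sections of the dual of $\LL$.
	Its non-leading coefficients are topologically nilpotent functions on $Z^{\circ}$ tending to zero along the discriminant, so they belong to $J$.
	They also belong to $A$, because $h \in D_A^{\otimes}(\rb)$.
	Comparing expansions in the $Y_i$ gives $R \cap A = \FF[\![\cO_K]\!]$.
	By (i) these coefficients vanish.
	So every $\lambda(h)$ is zero, and $h = 0$.
\end{proof}

\end{document}
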